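\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Arnold Tongues in Area-Preserving Maps: a Proof by Touching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2022 M. Levi and J. Zhou showed that the $p/q$ periodic orbits of a standard map, with a trigonometric potential of degree $d$ and size $\varepsilon$, withstand a drift of order at most $\varepsilon^{[q/d]}$. We give a one-page proof that does not solve for the orbits. We slide a truncated Lindstedt series along the line until it touches a given orbit, and read off the bound on the drift at the point of contact. The tools are Taylor's formula and the intermediate value theorem.
\end{abstract}

\section{Introduction}

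An exact area-preserving twist map of the cylinder, such as the standard map, has periodic orbits of every rational rotation number. A drift along the cylinder spoils exactness and can destroy these orbits. In mechanical terms, an orbit of the standard map is an equilibrium of the Frenkel--Kontorova chain, a row of particles joined by springs and lying in a periodic potential. The drift is a constant force pulling on every particle, and the question is how hard one can pull before the equilibria are lost.

For a weak potential given by a trigonometric polynomial, Levi and Zhou \cite{LZ} proved that a very small force suffices: the region of parameters where a given periodic orbit exists, its Arnold tongue, is a thin cusp. Their theorem has two predecessors, (i) the theorem of Levy and Keller \cite{LK} on instability intervals of Hill's equation, and (ii) the theorem of Arnold \cite{Arnold} on tongues of circle maps.

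In this paper we prove the Levi--Zhou theorem from the following observation. If one chain lies to the left of another and touches it at some particle, then the potential acts equally on the two copies of that particle, while the springs pull the copy in the right-hand chain at least as hard to the right. Thus an unknown equilibrium can be tested against any family of trial chains that sweeps the line.

\section{Results}

Let $F$ be a real $2\pi$-periodic function and let $f=F'$. The standard map with drift $\delta$ is
\begin{equation}\label{eq:map}
\begin{cases}
x_{k+1}=x_k+v_k-\delta-\varepsilon f(x_k),\\
v_{k+1}=v_k-\delta-\varepsilon f(x_k).
\end{cases}
\end{equation}
An orbit is called $p/q$ periodic if $x_{k+q}=x_k+2\pi p$ and $v_{k+q}=v_k$ for all $k\in\mathbb Z$.

\begin{thm}[Width of Arnold tongues]\label{thm:main}
Let $f=F'$ be a trigonometric polynomial of degree $d\ge1$, and let $p/q$ be a fraction in lowest terms, $q>0$. There is a constant $c>0$, depending only on $q$ and $f$, with the following property. If $\varepsilon>0$ and the map \eqref{eq:map} has a $p/q$ periodic orbit, then
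\[
|\delta|\le c\,\varepsilon^{\lceil q/d\rceil}.
\]
\end{thm}

Since $\lceil q/d\rceil$ is at least the integer part $[q/d]$, this gives Theorem 1 of \cite{LZ}, with $\overline\varepsilon=1$. The remarks below are not needed for the proof.

\begin{rem}[The earlier proof]
According to \cite{LZ}, a special case with $q\le3$ was computed in \cite{SL}. The only earlier proof of the general case known to us is that of \cite{LZ}. It expands the $q$th iterate of the map, finds $\delta$ and $v_0$ as functions of $(x_0,\varepsilon)$ by the implicit function theorem, describes their Taylor coefficients by a second induction, and proves that the first nonconstant coefficient of $\delta$ has period $2\pi p/q$. We keep only the final count of degrees, which comes from Arnold \cite{Arnold}. Because we construct no exact solutions, questions of existence, uniqueness, convergence or symmetry do not arise. Nor do we need to know that the orbit is close to an unperturbed one. Theorem 2 of \cite{LZ}, on the curve carrying the periodic points, is neither used nor reproved.
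\end{rem}

\begin{rem}[Sources of the ideas]
Both of our ingredients are classical. Lemma \ref{lem:series} is the Lindstedt--Poincar\'e expansion, stopped before its first resonance. That expansion and the identity \eqref{eq:mean} are standard in KAM theory; see \cite{dlL,LM}. Related expansions are used for amplitudes of resonances in \cite{Olvera} and for pinned equilibria in quasi-periodic media in \cite{LSZ}. Lemma \ref{lem:touch} is a form of the comparison principle familiar from Aubry--Mather theory \cite{Angenent} and from the study of depinning \cite{QW,BMQZ}. Our contribution is to notice that these two facts alone give the theorem. Both are proved in full below.
\end{rem}

\begin{rem}[Unreduced fractions]
Coprimality of $p$ and $q$ is tacit in \cite{LZ}, and some such convention is necessary. For $f=\sin x$ there are fixed points whenever $|\delta|\le\varepsilon$, and they are $0/q$ periodic for every $q$.

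One could instead allow a common factor and require $q$ to be the least period. The statement of \cite{LZ} then holds in the additional cases too, because for small $\varepsilon$ there are no such orbits. Indeed, suppose that $p/q=p'/q'$ with $0<q'<q$. For a $p/q$ periodic orbit the sequence $w_k=x_{k+q'}-x_k-2\pi p'$ is $q$-periodic with mean zero, and by \eqref{eq:chain} below
\[
|w_{k+1}-2w_k+w_{k-1}|\le\varepsilon\max|f'|\,|w_k|.
\]
On such sequences the second difference is a symmetric operator with eigenvalues $-4\sin^2(\pi j/q)$, $0<j<q$. Hence $w=0$, and the orbit has period $q'$, as soon as $\varepsilon\max|f'|<4\sin^2(\pi/q)$.
\end{rem}

\begin{rem}[The exponent]
The exponent cannot be raised in general. For $f=\sin x$, the points $x_0=\pi/4+a$ and $x_1=5\pi/4-a$ generate a $1/2$ periodic orbit when $4\sqrt2\,a=\varepsilon\cos a$ and $\sqrt2\,\delta=-\varepsilon\sin a$. This gives $\delta=-\varepsilon^2/8+O(\varepsilon^4)$. In particular, the inequality $rd>q$ obtained for the exponent $r$ in the last section of \cite{LZ} should read $rd\ge q$. The theorem stated there is unaffected.
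\end{rem}

\section{The Preliminaries}

Along an orbit of \eqref{eq:map} we have $v_k=x_k-x_{k-1}$, so that
\begin{equation}\label{eq:chain}
x_{k+1}-2x_k+x_{k-1}+\varepsilon f(x_k)=-\delta .
\end{equation}
Put $\mu=2\pi p/q$. By a \emph{trial function} we mean a smooth $h:\mathbb R\to\mathbb R$ with $h(t+2\pi)=h(t)+2\pi$; it need not be monotone. It defines a family of chains $h(t+k\mu)$, $k\in\mathbb Z$, with parameter $t$. Its \emph{residual force} is the $2\pi$-periodic function
\[
E[h]=Lh+\varepsilon f(h),\qquad\text{where}\quad Lh(t)=h(t+\mu)-2h(t)+h(t-\mu).
\]

The plan is to find an $h$ with $E[h]=O(\varepsilon^{\lceil q/d\rceil})$, and then to show that $|\delta|\le\max|E[h]|$ for every $h$.

We need one identity, valid for all trial functions:
\begin{equation}\label{eq:mean}
\int_0^{2\pi}h'\,E[h]\,dt=0 .
\end{equation}
Indeed, $h'f(h)$ is the derivative of the periodic function $F(h)$. Also $Lh(t)=D(t)-D(t-\mu)$, where $D(t)=h(t+\mu)-h(t)$ is periodic, and a shift of the variable gives $\int_0^{2\pi} h'\,Lh\,dt=-\int_0^{2\pi} D'D\,dt=0$.

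\section{Structure of the residual force}

All functions of $(t,\varepsilon)$ that we expand are smooth and $2\pi$-periodic in $t$. By Taylor's formula, the $O$-estimates are therefore uniform in $t\in\mathbb R$ and $|\varepsilon|\le1$.

\begin{lemma}\label{lem:series}
Under the assumptions of Theorem \ref{thm:main}, let $n\ge0$ be an integer with $nd<q$. There are real trigonometric polynomials $u_1,\dots,u_n$, independent of $\varepsilon$ and with $\deg u_j\le jd$, such that
\[
h_n(t)=t+\varepsilon u_1(t)+\dots+\varepsilon^nu_n(t)\qquad\text{satisfies}\qquad E[h_n]=O(\varepsilon^{n+1}).
\]
\end{lemma}

\begin{proof}
We use induction, starting from $E[h_0]=\varepsilon f$. Let $n\ge1$, $nd<q$, and suppose that $h=h_{n-1}$ has been found, so that
\[
E[h]=\varepsilon^ng(t)+O(\varepsilon^{n+1})
\]
for some real function $g$. Since $Lh$ contains no term in $\varepsilon^n$, this $g$ is the coefficient of $\varepsilon^{n-1}$ in $f(h)$. It is thus a linear combination of products $f^{(l)}u_{j_1}\cdots u_{j_l}$ with $j_1+\dots+j_l=n-1$, and hence a trigonometric polynomial of degree at most $d+(n-1)d=nd$. As $h'=1+O(\varepsilon)$, the coefficient of $\varepsilon^n$ in \eqref{eq:mean} shows that $g$ has mean zero. So $g=\sum_{0<|m|\le nd}g_me^{imt}$.

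Now $Le^{imt}=-4\sin^2(\pi mp/q)\,e^{imt}$, and the sine is nonzero for $0<|m|<q$ because $p$ and $q$ are coprime. We may therefore put
\[
u_n(t)=\sum_{0<|m|\le nd}\frac{g_m\,e^{imt}}{4\sin^2(\pi mp/q)} .
\]
This function is real and $Lu_n=-g$, whence
\[
E[h+\varepsilon^nu_n]=E[h]-\varepsilon^ng+\varepsilon\bigl(f(h+\varepsilon^nu_n)-f(h)\bigr)=O(\varepsilon^{n+1}).\qedhere
\]
\end{proof}

\section{The Touching Lemma}

\begin{lemma}[Touching]\label{lem:touch}
If the map \eqref{eq:map} has a $p/q$ periodic orbit, then every trial function $h$ satisfies
\[
\min E[h]\le-\delta\le\max E[h].
\]
\end{lemma}

\begin{proof}
Consider the gaps $\gamma_k(t)=x_k-h(t+k\mu)$ between the orbit and the trial chain. Since $\gamma_{k+q}=\gamma_k$, there are only finitely many of them. Thus $\min_k\gamma_k(t)$ is continuous and tends to $\mp\infty$ as $t\to\pm\infty$, so it vanishes at some $t$. For this $t$ all gaps are nonnegative, and $\gamma_k=0$ for some $k$.

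Put $s=t+k\mu$ and subtract $E[h](s)$ from \eqref{eq:chain}. The terms containing $f$ cancel, because $h(s)=x_k$, and what remains is
\[
-\delta-E[h](s)=\gamma_{k+1}+\gamma_{k-1}\ge0 .
\]
This proves the first inequality. The same argument with $\max_k\gamma_k$ in place of $\min_k\gamma_k$ makes all gaps nonpositive and proves the second.
\end{proof}

\section{End of proof of the main theorem}

Let $r=\lceil q/d\rceil$, so that $(r-1)d<q$, and suppose that a $p/q$ periodic orbit exists. For $0<\varepsilon\le1$, Lemmas \ref{lem:touch} and \ref{lem:series} give
\[
|\delta|\le\max\bigl|E[h_{r-1}]\bigr|\le c\,\varepsilon^r .
\]
The function $E[h_{r-1}]$ depends on $p$ only through its residue modulo $q$, so $c$ can be chosen to depend on $q$ and $f$ alone. For $\varepsilon>1$, Lemma \ref{lem:touch} with $h(t)=t$ gives $|\delta|\le\varepsilon\max|f|$, and it suffices to take $c\ge\max|f|$. Theorem \ref{thm:main} is proved. \qed

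\end{document}
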